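\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\Var}{var}
\DeclareMathOperator{\Cov}{cov}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gs}{\sigma}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
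\newcommand{\tf}{\textsc{f}}
\newcommand{\tfo}{\textsc{f}^{\circ}}

\begin{document}

\title[Sharp asymptotics for the wetting transition]{Sharp asymptotics and the exact effect of disorder for the wetting transition of the harmonic crystal in dimension three or larger}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the lattice Gaussian free field on $\bbZ^d$, $d\ge3$, above a soft or hard wall, with a disordered pinning reward in a strip next to the wall. Giacomin and Lacoin found the leading order of the logarithm of the free energy $\tf$ near the critical point. We determine $\tf$ itself. Whenever the annealed model is defined, $\tf$ equals the free energy $\tfo$ of a one site problem, up to an error $(\tfo)^{\ga-o(1)}$. Here $\ga=2/(1+q)$ and $q$ is the return probability of the simple random walk. Under the hypothesis of Giacomin and Lacoin we obtain an explicit equivalent of $\tf$ and of the second order term, so the exponent $\ga$ is optimal. We also find the exact asymptotics of the difference between annealed and quenched free energies, and a necessary and sufficient condition on the disorder for the two to be equivalent.
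\end{abstract}

\maketitle

\section{Introduction}

This paper is about the critical behavior of a harmonic crystal, or lattice Gaussian free field (LGFF), that is repelled by a wall and attracted to a strip just above it. The attraction has a homogeneous part $h$ and a random part of intensity $\gb$. In dimension $d\ge3$ the following is known.
\begin{itemize}
\item Without disorder, every $h>0$ localizes the field. This is due to Bolthausen, Deuschel and Zeitouni \cite{BDZ}, with a correction in \cite{CM2}. For the variant with $\gd$-pinning, Velenik \cite{Vel} bounded the height of the field in terms of the free energy.
\item Giacomin and Lacoin \cite{GL} proved that the quenched and annealed critical points coincide. Under a moment condition they also proved, with the critical point normalized to be $0$, that
\begin{equation}\label{eq:GL}
\tf_K(\gb,h)=\exp\Big(-\Big(\frac{\gs^2}{2}+o(1)\Big)\Big(\log\frac1h\Big)^2\Big)\qquad\text{as }h\searrow0,
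\end{equation}
where $\gs^2$ is the variance of the LGFF and $K$ is the strength of the wall.
\end{itemize}
To our knowledge \eqref{eq:GL} is the most precise published result for this model. It leaves undetermined a factor which may exceed every power of $1/h$, and in particular it does not see $K$ or $\gb$. Sharp equivalents are known for two related models: the disordered LGFF without a wall, whose transition is of second order \cite{GL1,GL3}, and low temperature Solid-on-Solid wetting \cite{Lac,Choi}.

We obtain three results.
\begin{itemize}
\item We give an equivalent of the free energy, with no moment condition beyond the one needed to define the model, and with the optimal exponent for the error.
\item We give an equivalent of the difference between annealed and quenched free energies. Typically this difference is much smaller than the error just mentioned.
\item We characterize the laws of the disorder for which \eqref{eq:GL} holds, and those for which the quenched and annealed free energies are equivalent.
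\end{itemize}
The last two results are a quantitative form of the disorder irrelevance predicted by the Harris criterion \cite{Har}. For renewal pinning models with weak Gaussian disorder, the difference of the two free energies was studied by Giacomin and Toninelli \cite{GT}. For the LGFF without a wall it was bounded from below in \cite{CM1}.

\section{Model and results}

\subsection{The wetting model and its one site reduction}
Let $d\ge3$. Set $(A\phi)_x=\sum_{y\sim x}(\phi_x-\phi_y)$, $G=A^{-1}$ and $\gs^2=G(0,0)$. We write $\bP^u$ for the Gaussian field on $\bbZ^d$ with mean $u$ and covariance $G$. For $B$ finite, $\bP^\phi_B$ is the LGFF in $B$ with boundary values $\phi$ outside $B$. Its density $\gamma_B^\phi$ is proportional to $e^{-H_B}$, where $H_B=\frac12\sum(\phi_x-\phi_y)^2$ and the sum is over the edges that meet $B$. Its mean is the harmonic extension of $\phi$ and its covariance is the killed Green function $G^B\le G$. The outer boundary of $B$ is $\partial^+B$, and $\cF_B=\gs(\phi_x:x\in B)$.

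Let $e$ denote a neighbor of $0$, and set
\[
q=G(0,e)/\gs^2,\qquad \ga=\frac{2}{1+q}\in(1,2).
\]
Then $q=q_d$ is the return probability of the simple random walk. We shall use that
\begin{equation}\label{eq:q}
q_3>1/3\qquad\text{and}\qquad q_d<1/2\ \text{ for every }d\ge3.
\end{equation}
Indeed $q_3=0.3405\ldots$ \cite{Wat}. Moreover $(1-q_d)^{-1}=\int_0^\infty e^{-t}I_0(t/d)^d\dd t$ decreases with $d$, because the logarithm of the Bessel function $I_0$ is convex and vanishes at $0$.

The disorder $\{\go_x\}$ is IID with law $\bbP$, centered and of unit variance. The interval $I_\bbP$ on which $\gl(\gb)=\log\bbE e^{\gb\go_0}$ is finite is assumed to contain a neighborhood of $0$. For $\gb\in I_\bbP$ we set $\xi_x=e^{\gb\go_x-\gl(\gb)}$, and $\xi$ denotes a variable with this law. For $K\in(0,\infty]$ let $\kappa=1-e^{-K}$ and
\[
\gd_x=\ind_{[0,1]}(\phi_x),\qquad \rho_x=\ind_{(-\infty,0)}(\phi_x),\qquad V_x=(\gb\go_x-\gl(\gb)+h)\gd_x-K\rho_x .
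\]
With $\gL_N=\{1,\dots,N-1\}^d$, the free energy and the \emph{one site free energy} are
\begin{equation}\label{eq:def}
\tf_K(\gb,h)=\lim_{N\to\infty}\frac1{N^d}\,\bbE\log\bE^0_{\gL_N}\Big[e^{\sum_{x\in\gL_N}V_x}\Big],\qquad
\tfo_K(\gb,h)=\sup_{u\in\bbR}\,\bbE\log\bE^u\big[e^{V_0}\big].
\end{equation}
The second quantity involves only one Gaussian variable and one copy of $\xi$. For $\gb=0$ it underlies the heuristic discussion in \cite{GL}.

We take two facts from \cite{GL}, both valid for all $K\in(0,\infty]$. The limit in \eqref{eq:def} exists for $\gb\in I_\bbP$. The convex function $\tf_K(0,\cdot)$ vanishes for $h\le0$, is positive for $h>0$, and satisfies \eqref{eq:GL}.

\subsection{Main results}
For $h>0$ let
\begin{equation}\label{eq:uh}
u_h=\frac12+\gs^2\log\frac{e^h-e^{-K}}{e^h-1}.
\end{equation}

\begin{theorem}\label{th:main}
For every $K\in(0,\infty]$ and every $\gb\in I_\bbP$, as $h\searrow0$,
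\begin{equation}\label{eq:main}
\big|\tf_K(\gb,h)-\tfo_K(\gb,h)\big|\le \tfo_K(\gb,h)^{\ga-o(1)} .
\end{equation}
In particular $\tf_K(\gb,h)\sim\tfo_K(\gb,h)$. If $\gb$ is in the interior of $I_\bbP$, then
\begin{equation}\label{eq:equiv}
\tf_K(\gb,h)\sim\frac{e^{-1/(8\gs^2)}}{\sqrt{2\pi}\,\gs^3}\,\frac{\sqrt{\kappa h}}{(\log\frac1h)^2}\,\exp\Big(-\frac{\gs^2}2\Big(\log\frac\kappa h\Big)^2\Big)
\end{equation}
and
\begin{equation}\label{eq:second}
\tf_K(\gb,h)-\tfo_K(\gb,h)\sim d\,\kappa^2\,\bP^{u_h}(\phi_0<0,\,\phi_e<0)=\tfo_K(\gb,h)^{\ga+o(1)} .
\end{equation}
\end{theorem}

The interior of $I_\bbP$ is the range for which \eqref{eq:GL} is stated in \cite{GL}. By \eqref{eq:second} the exponent $\ga$ cannot be improved. We do not identify the second order term when $\gb$ is an endpoint of $I_\bbP$.

The one site problem also captures the effect of the disorder, however small it is.

\begin{theorem}\label{th:gap}
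For every $K\in(0,\infty]$ and every $\gb\in I_\bbP\setminus\{0\}$ there is $c>0$ such that, as $h\searrow0$,
\begin{equation}\label{eq:gap}
\frac{\tf_K(0,h)-\tf_K(\gb,h)}{\tfo_K(0,h)-\tfo_K(\gb,h)}=1+O\big(\tfo_K(0,h)^c\big).
\end{equation}
If $\Var(\xi)<\infty$, then
\begin{equation}\label{eq:gap2}
\tf_K(0,h)-\tf_K(\gb,h)\sim\frac{\Var(\xi)}2\Big(\frac{\gs^2\log(1/h)}{h}\,\tf_K(0,h)\Big)^2 .
\end{equation}
\end{theorem}

It is remarked in \cite{GL} that \eqref{eq:GL} may hold or fail at an endpoint of $I_\bbP$. The exact thresholds are as follows.

\begin{cor}\label{th:cor}
Let $K\in(0,\infty]$, $\gb\in I_\bbP$ and $\ell(x)=\exp(-\gs^{-1}\sqrt{2\log x})$. Then, with $x\to\infty$,
\begin{enumerate}
\item \eqref{eq:equiv} holds if and only if $\bbE[\xi;\,\xi>x]=o\big(\ell(x)/\sqrt{\log x}\big)$;
\item \eqref{eq:GL} holds if and only if $\bbE[\xi;\,\xi>x]\le\ell(x)^{1-o(1)}$.
\end{enumerate}
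\end{cor}

\subsection{Outline of the proofs}
Section~\ref{sec:hom} treats $\gb=0$. We work with a Gibbs state that satisfies both the FKG inequality and the Gaussian domination of Fr\"ohlich, Simon and Spencer \cite{FSS}. Reflection positivity was already used for wetting in \cite{Vel}, through chessboard estimates. Integration by parts gives a differential equation for the density of $\phi_0$, with a source term for each other site. The neighbors of $0$ give the second order term. Distant sites are controlled by Newman's covariance inequality \cite{New}. For $d=3$ their contribution is of relative order at most $\tf^{1/2-o(1)}$, against $\tf^{\ga-1}=\tf^{0.4919\ldots}$ for the neighbors. This is where $q_3>1/3$ is needed. The equation determines the mean height and the contact fraction, hence the free energy.

Section~\ref{sec:dis} compares the disordered model with the homogeneous one at a shifted parameter $h'$. The upper bound is Morita's constrained annealing \cite{Mor,CG}; a one site upper bound is also central in \cite{GL3}. For the lower bound we reveal the disorder site by site, and we tilt the homogeneous state so that its average over the disorder never changes. This is a measure valued martingale of the kind used in localization schemes \cite{CE}. Its cost matches the upper bound, because the contact set of the homogeneous state is nearly IID.

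We usually omit the index $K$. The positive constants $c,C$ do not depend on $h$ or $N$ and may change from line to line. All estimates are for $h$ small. For a quantity $p$ that vanishes as $h\searrow0$, the notation $X\le p^{b-o(1)}$ means that $X\le p^{b-\gep}$ eventually, for every $\gep>0$.

\section{The homogeneous case}\label{sec:hom}

Let $W$ be the weight of one site, so that $e^{V_x}=W(\phi_x)$ for $\gb=0$. Then
\[
f:=W-1=a_1\ind_{(-\infty,1]}-a_0\ind_{(-\infty,0)},\qquad a_0=e^h-e^{-K},\quad a_1=e^h-1 .
\]
Set
\[
\Pi_1(u,h)=\bE^u[f(\phi_0)],\qquad \Pi_2(u,h)=d\,\bE^u[f(\phi_0)f(\phi_e)],\qquad p_h=e^{-u_h^2/(2\gs^2)} .
\]
Note that $p_h$ increases with $h$ and that $h=p_h^{o(1)}$. Together with Lemma~\ref{th:one}, the next statement is Theorem~\ref{th:main} for $\gb=0$.

\begin{proposition}\label{th:hom}
We have $\tf(0,h)=\tfo(0,h)+\Pi_2(u_h,h)+O(p_h^{\ga+c})$.
\end{proposition}

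\subsection{The one site problem}

\begin{lemma}\label{th:one}
For $\gb=0$ the supremum in \eqref{eq:def} is attained at $u_h$, and $\tfo(0,h)$ is equivalent to the right-hand side of \eqref{eq:equiv}. The function $r(h):=\partial_h\tfo(0,h)$ is continuous and nondecreasing, and
\begin{gather}
r(h)=\frac{e^h\,\bP^{u_h}(\gd_0=1)}{\bE^{u_h}[W(\phi_0)]}\sim\frac{\gs^2\log(1/h)}h\,\tfo(0,h)=p_h^{1+o(1)},\label{eq:r}\\
\Pi_2(u_h,h)\sim d\kappa^2\,\bP^{u_h}(\phi_0<0,\phi_e<0)\sim\frac{d\kappa^2\gs^2(1+q)^{3/2}}{2\pi(1-q)^{1/2}}\,\frac{p_h^\ga}{u_h^2}.\label{eq:Pi2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\gamma$ be the density of $\phi_0$ under $\bP^u$. Then $\partial_u\Pi_1=a_0\gamma(0)-a_1\gamma(1)$ and $\gamma(1)/\gamma(0)=e^{(u-1/2)/\gs^2}$. So the maximum of $\Pi_1$ is at $u_h$, and $\tfo(0,h)=\log(1+\Pi_1(u_h,h))$. This gives the formula for $r(h)$. It is monotone because $\tfo(0,\cdot)$ is a supremum of convex functions.

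Let $M(u)=\int_0^\infty e^{-(us+s^2/2)/\gs^2}\dd s$, so that $M(u)\sim\gs^2/u$ and $-M'(u)\sim\gs^2/u^2$. At $u=u_h$,
\[
\Pi_1=a_0\gamma(0)\big(M(u-1)-M(u)\big)\sim\kappa\gamma(0)\frac{\gs^2}{u^2},\qquad r(h)\sim\gamma(1)M(u-1)\sim\frac{\kappa\gamma(0)}h\frac{\gs^2}{u}.
\]
Inserting $u_h=\frac12+\gs^2\log(\kappa/h)+O(h)$ gives the first two equivalents.

For $i,j\in\{0,1\}$, Laplace's method at the corner $(i,j)$ gives
\[
\bP^u(\phi_0\le i,\phi_e\le j)\asymp u^{-2}\exp\Big(-\frac{u^2-(i+j)u}{\gs^2(1+q)}\Big),
\]
with the constant displayed in \eqref{eq:Pi2} when $i=j=0$. Since $a_1\asymp e^{-u_h/\gs^2}$ and $q>0$, the terms of $\Pi_2$ that contain $a_1$ are negligible.
\end{proof}

\subsection{A Gibbs state and a priori estimates}
We call $\mu$ a Gibbs state if, for every finite $B$, the law of $\phi_B$ given $\cF_{B^\complement}$ has density $\gamma_B^\phi\prod_{x\in B}W(\phi_x)/Z_B^\phi$, where $Z_B^\phi$ is the normalization. The following is proved in the Appendix.

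\begin{proposition}\label{th:state}
For every $h>0$ there is a translation invariant Gibbs state $\mu$, with finite mean $u=\mu(\phi_0)$, such that:
\begin{enumerate}
\item nondecreasing local functions in $L^2(\mu)$ have nonnegative covariance;
\item for every finitely supported $g$,
\begin{equation}\label{eq:GD}
\mu\big(e^{(g,\phi-u)}\big)\le e^{(g,Gg)/2};
\end{equation}
\item $\mu(\gd_0)=\partial_h\tf(0,h)$ whenever this derivative exists;
\item $u\to\infty$ as $h\searrow0$.
\end{enumerate}
\end{proposition}

We fix such a state and set $p=e^{-u^2/(2\gs^2)}$. By \eqref{eq:GD}, $\mu(\phi_0\le2)\le p^{1-o(1)}$ and $\mu(|\phi_0-u|>bu)\le2p^{b^2}$ for $b>0$.

We shall use the massive Green function $G_p=(A+p)^{-1}$, whose rows sum to $1/p$, and the identity
\begin{equation}\label{eq:res}
\phi_x-u=\sum_yG_p(x,y)\big[(A\phi)_y+p(\phi_y-u)\big].
\end{equation}
The Fourier transforms satisfy $\hat G(k)\asymp|k|^{-2}$ and $\hat G_p(k)\asymp(|k|^2+p)^{-1}$ on $[-\pi,\pi]^d$. Hence
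\begin{equation}\label{eq:I}
\cI:=\int\hat G_p\hat G\,\frac{\dd k}{(2\pi)^d}\le p^{\theta-1-o(1)},\qquad\text{where }\theta=\begin{cases}1/2&\text{if }d=3,\\1&\text{if }d\ge4.\end{cases}
\end{equation}
By \eqref{eq:q} we have $\theta>\ga-1$. Also $0\le G-G_p=pG_pG\le p\,\cI$ entrywise. By \eqref{eq:GD} the spectral measure of $\phi$ is at most $\hat G\dd k/(2\pi)^d$, so
\begin{equation}\label{eq:IR}
\sum_yG_p(x,y)\Cov(\phi_z,\phi_{y+z'})\le\cI\qquad\text{for all }x,z,z'.
\end{equation}
If the local functions $\Phi$ and $\Psi$ are Lipschitz in $\phi_z$ with constants $L_z$ and $L'_z$, then
\begin{equation}\label{eq:New}
|\Cov(\Phi,\Psi)|\le\sum_{z,z'}L_zL'_{z'}\Cov(\phi_z,\phi_{z'}).
\end{equation}
This is Newman's inequality. It follows from (1) applied to $\sum L_z\phi_z\pm\Phi$ and $\sum L'_z\phi_z\pm\Psi$.

\smallskip

For finite sets $S\subset B$ and $s\in\bbR^S$, define a number $\nu_S(s)$ and a probability $\mu^s$ by
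\begin{equation}\label{eq:nu}
\nu_S(s)\mu^s(\Psi)=\mu\Big[\frac1{Z_B^\phi}\int_{\bbR^{B\setminus S}}\gamma_B^\phi(s,t)\,\Psi(s,t,\phi_{B^\complement})\prod_{y\in B\setminus S}W(t_y)\dd t\Big].
\end{equation}
By the Gibbs property the right-hand side does not depend on $B$. Under $\mu$, the vector $\phi_S$ has density $\nu_S(s)\prod_{x\in S}W(s_x)$, and $\mu^s$ is the conditional law given $\phi_S=s$. We write $\nu_S^B(s|\phi)$ for the quantity in square brackets when $\Psi=1$; it depends only on $\phi_{\partial^+B}$. For $\Psi$ bounded and independent of $\phi_S$, and $x\in S$,
\begin{equation}\label{eq:der}
\partial_{s_x}\big[\nu_S(s)\mu^s(\Psi)\big]=-\nu_S(s)\,\mu^s\big((A\phi)_x\Psi\big).
\end{equation}
Almost surely $Z_B^\phi\ge c$, with $c$ depending on $|B|$. For $K<\infty$ this is clear. For $K=\infty$ the boundary values are nonnegative, so $Z_B^\phi\ge2^{-|B|}$ by FKG. Consequently $\nu_S^B\le C$.

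Let $\gamma_S$ be the density of $\phi_S$ under $\bP^u$. We write $\nu$ and $\gamma$ when $S=\{0\}$.

\begin{lemma}\label{th:apriori}
We have $\nu_S\le C\gamma_S$, with $C$ depending on $S$ only through $|S|$.
\end{lemma}

\begin{proof}
Let $\chi$ be the mean of $\bP_S^\phi$. For every $g\in\bbR^S$ we have
$\gamma_S^\phi(s)\le C\exp(-(g,s-\chi)+\frac12(g,G^Sg))$.
The variable $(g,\chi-u)$ is linear in $\phi-u$, and its variance under $\bP^u$ is $(g,(G-G^S)g)$. So \eqref{eq:GD} and \eqref{eq:nu} with $B=S$ give $\nu_S(s)\le C\exp(-(g,s-u)+\frac12(g,Gg))$. Optimize over $g$.
\end{proof}

Applying the lemma to a larger set shows that, for a nonnegative function $\Psi$ of a fixed number of sites,
\begin{equation}\label{eq:loc}
\nu_S(s)\mu^s(\Psi)\le C\gamma_S(s)\,\bE^u[\Psi\,|\,\phi_S=s].
\end{equation}

\begin{lemma}\label{th:lip}
For every $\gep>0$ there is a box $B=\{-L,\dots,L\}^d$ with the following property. If $S=\{0\}$ or $S=\{0,e\}$, and $s\in[0,2u]^S$, there is a function $\Phi$ of $\phi_{\partial^+B}$ such that $\|\nu_S^B(s|\cdot)-\Phi\|_{L^2(\mu)}\le p^{50}$, and such that $|\Phi|$ and the Lipschitz constant of $\Phi$ in each variable are at most $p^{-\gep}\gamma_S(s)$.
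\end{lemma}

\begin{proof}
Let $\chi$ be the mean of $\bP_B^\phi$. Consider the convex set of boundary values
\[
\mathcal G=\Big\{\max_{z\in\partial^+B}|\phi_z-u|\le11u,\ \ \max_{x\in S}|\chi_x-u|\le\eta u\Big\},
\]
to which we add the constraint $\phi\ge0$ if $K=\infty$. The function $\nu_S^B(s|\phi)$ is at most $C$ times the density of $\phi_S$ under $\bP^\phi_B$. This Gaussian vector has mean $\chi_S$, and its covariance $G^B$ tends to $G$ as $L\to\infty$. So for $\eta$ small and $L$ large, $\nu_S^B(s|\phi)\le p^{-\gep/2}\gamma_S(s)$ on $\mathcal G$. The variance of $\chi_x$ under $\bP^u$ is $\gs^2-G^B(x,x)$. Hence \eqref{eq:GD} gives $\mu(\mathcal G^\complement)\le Cp^{121}$ if $L$ is large in terms of $\eta$.

For $z\in\partial^+B$, let $z'$ be its neighbor in $B$. Then $\partial_{\phi_z}\log\nu_S^B$ is the difference of the expectations of $\phi_{z'}$ in the finite volume Gibbs measure, with and without the condition $\phi_S=s$. On $\mathcal G$, both measures have density at most $C$ with respect to a Gaussian law with means $O(u)$ and bounded variances. So this derivative is $O(u)$, and the Lipschitz bound holds on $\mathcal G$. Let $\Phi$ be an extension from $\mathcal G$ with the same $\ell^1$-Lipschitz constant, truncated so as to stay between $0$ and $\sup_{\mathcal G}\nu_S^B$.
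\end{proof}

\subsection{The one site marginal}

\begin{proposition}\label{th:marg}
Uniformly in $s\in[0,2u]$,
\[
\frac{\nu(s)}{\gamma(s)}=1+2d\,\bE^u[f(\phi_e)\,|\,\phi_0=s]+O(p^{\ga-1+c})=1+O(p^{\ga-1-o(1)}).
\]
\end{proposition}

\begin{proof}
Let $S=\{0\}$ or $\{0,e\}$, and $s\in[0,2u]^S$. Then $\gamma_S(s)\ge p^4$, because $q<1/2$. Fix $\gep$ with $\theta-4\gep>\ga-1$, and take $B$ from Lemma~\ref{th:lip}.

\smallskip
\emph{Step 1: the equation.} For $y\notin S$, \eqref{eq:der} and integration by parts against $W$ give
\[
\Gamma_y(s):=\nu_S(s)\mu^s\big((A\phi)_y\big)=a_0\,\nu_{S\cup\{y\}}(s,0)-a_1\,\nu_{S\cup\{y\}}(s,1).
\]
The same computation without conditioning applies to $\mu((A\phi)_0)$, which is $0$ by translation invariance. Thus
\begin{equation}\label{eq:bal}
a_0\,\nu(0)=a_1\,\nu(1).
\end{equation}
Integrating \eqref{eq:res} against $\nu_S(s)\mu^s$ we get, for $x\in S$,
\begin{multline}\label{eq:SD}
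\sum_{y\in S}G_p(x,y)\,\partial_{s_y}\nu_S+(s_x-u)\nu_S\\
=\sum_{y\notin S}G_p(x,y)\Gamma_y+p\sum_yG_p(x,y)\,\nu_S\,\mu^s(\phi_y-u).
\end{multline}

\emph{Step 2: distant sites.} Let $|y|_\infty>2L+1$. Using \eqref{eq:nu} with the set $B\cup(B+y)$ we have
$\nu_{S\cup\{y\}}(s,t)=\mu[\nu_S^B(s|\phi)\,\nu_{\{y\}}^{B+y}(t|\phi)]$. By \eqref{eq:bal} the products of the means cancel in $\Gamma_y$, so
\[
\Gamma_y=a_0\Cov\big(\nu_S^B(s|\cdot),\nu^{B+y}_{\{y\}}(0|\cdot)\big)-a_1\Cov\big(\nu_S^B(s|\cdot),\nu^{B+y}_{\{y\}}(1|\cdot)\big).
\]
Since $\gamma(0)$ and $\gamma(1)$ are $p^{1+o(1)}$, Lemma~\ref{th:lip} and \eqref{eq:New} give
\[
|\Gamma_y|\le p^{1-3\gep}\gamma_S\sum_{z,z'\in\partial^+B}\Cov(\phi_z,\phi_{y+z'})+Cp^{50}.
\]
In the same way, for $y\notin B$,
\[
|\nu_S\,\mu^s(\phi_y-u)|=|\Cov(\nu_S^B(s|\cdot),\phi_y)|\le p^{-\gep}\gamma_S\sum_{z\in\partial^+B}\Cov(\phi_z,\phi_y)+Cp^{50}.
\]
For $y\in B$ the left-hand side is at most $Cu\gamma_S$, by \eqref{eq:loc}. By \eqref{eq:I} and \eqref{eq:IR}, all these terms together contribute $O(p^{\theta-4\gep})\gamma_S$ to \eqref{eq:SD}.

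Finitely many terms remain. In them we may replace $G_p$ by $G$ at the same cost, since $|\partial_{s_y}\nu_S|$ and $|\Gamma_y|$ are at most $Cu\gamma_S$. The density $\gamma_S$ satisfies $\sum_{y\in S}G(x,y)\partial_{s_y}\gamma_S+(s_x-u)\gamma_S=0$. So $\psi_S=\nu_S/\gamma_S$ satisfies
\begin{equation}\label{eq:ode}
\sum_{y\in S}G(x,y)\,\partial_{s_y}\psi_S=\sum_{y\notin S,\ |y|_\infty\le2L+1}G(x,y)\frac{\Gamma_y}{\gamma_S}+O(p^{\theta-4\gep}).
\end{equation}

\emph{Step 3: nearby sites.} By Lemma~\ref{th:apriori}, $|\Gamma_y|/\gamma_S$ is at most $C$ times the sum of the values at $0$ and $1$ of the density of $\phi_y$ under $\bP^u(\cdot\,|\,\phi_S=s)$. As $s\ge0$, the mean of this Gaussian variable is at least $u$ times the probability that the random walk from $y$ avoids $S$.

For $S=\{0,e\}$ this probability is at least $1-2q>0$, so \eqref{eq:ode} gives $|\nabla\psi_S|\le p^c$. The set $(1,2u]^S$, on which $W=1$, has probability $1-O(p^{1-o(1)})$ under both $\mu$ and $\bP^u$. Hence
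\begin{equation}\label{eq:two}
\nu_{\{0,e\}}=\gamma_{\{0,e\}}\,(1+O(p^c))\qquad\text{on }[0,2u]^2.
\end{equation}

For $S=\{0\}$, put $b=G(0,y)/\gs^2$. The conditional mean is at least $(1-b)u$ and the conditional variance is $(1-b^2)\gs^2$. So the two values of the density are at most $p^{(1-b)/(1+b)-o(1)}$, and
\begin{equation}\label{eq:cond}
\bP^u(\phi_y\le2\,|\,\phi_0=s)\le p^{(1-b)/(1+b)-o(1)}\le p^{\ga-1-o(1)}.
\end{equation}
We have $b=q$ if $y\sim0$, and $b<q$ otherwise. So only the neighbors of $0$ matter in \eqref{eq:ode}, and for them we use \eqref{eq:two}:
\begin{align*}
\psi_{\{0\}}'(s)&=2dq\,\frac{a_0\gamma_{\{0,e\}}(s,0)-a_1\gamma_{\{0,e\}}(s,1)}{\gamma(s)}+O(p^{\ga-1+c})\\
&=2d\,\partial_s\bE^u[f(\phi_e)\,|\,\phi_0=s]+O(p^{\ga-1+c}).
\end{align*}
Now integrate in $s$. The constant is fixed by averaging against $\gamma$ over $(1,2u]$, using $\bE^u|f(\phi_e)|\le p^{1-o(1)}$. The second estimate in the statement follows from \eqref{eq:cond}.
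\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:hom}]
By \eqref{eq:bal} and \eqref{eq:uh},
\[
v:=u-u_h=\gs^2\log\big(\psi_{\{0\}}(0)/\psi_{\{0\}}(1)\big)=O(p^{\ga-1-o(1)}).
\]
In particular $p\sim p_h$. Inserting Proposition~\ref{th:marg} into \eqref{eq:bal} and into $\mu(\gd_0)=e^h\int_0^1\nu$ gives
\[
\partial_u(\Pi_1+\Pi_2)(u,h)=O(p^{\ga+c}),\qquad \mu(\gd_0)=\partial_h(\Pi_1+\Pi_2)(u,h)+O(p^{\ga+c}).
\]
Within distance $1$ of $u_h$, the partial derivatives of order at most three are $O(p^{1-o(1)})$ for $\Pi_1$ and $O(p^{\ga-o(1)})$ for $\Pi_2$. We expand at $(u_h,h)$, where $\partial_u\Pi_1=0$. Since $2\ga-1>\ga$, we get
\[
v\,\partial_u^2\Pi_1+\partial_u\Pi_2=O(p^{\ga+c}),\qquad
\mu(\gd_0)=\partial_h(\Pi_1+\Pi_2)+v\,\partial_u\partial_h\Pi_1+O(p^{\ga+c}).
\]
Differentiating $\partial_u\Pi_1(u_h,h)=0$ gives $\partial_u\partial_h\Pi_1=-\dot u_h\,\partial_u^2\Pi_1$, where $\dot u_h=\partial_hu_h=O(1/h)$. Moreover $r(h)=\partial_h\Pi_1+O(p^{2-o(1)})$. Therefore
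\begin{equation}\label{eq:contact}
\mu(\gd_0)=r(h)+\frac{\mathrm d}{\mathrm dh}\Pi_2(u_h,h)+O(p_h^{\ga+c})=r(h)\big(1+O(p_h^{\ga-1-o(1)})\big).
\end{equation}
Integrate from $0$ to $h$, using Proposition~\ref{th:state}(3) and the monotonicity of $p_h$.
\end{proof}

\subsection{The contact set is nearly IID}
The next estimate is the main input for the disordered case.

\begin{proposition}\label{th:hell}
Let $U\subset\bbZ^d\setminus\{0\}$ be finite, $\cH=\gs(\gd_y:y\in U)$ and $R=\mu(\gd_0\,|\,\cH)$. Uniformly in $U$,
\[
\mu\Big[\big(\sqrt R-\sqrt{r(h)}\big)^2\Big]\le p^{\ga-o(1)} .
\]
\end{proposition}

\begin{proof}
Fix a smooth $\Theta:\bbR\to[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Since $W=1$ on $(1,\infty)$, integration by parts in $\phi_y$ gives
\begin{equation}\label{eq:ibp}
\mu\big[\big(\Theta(\phi_y)(A\phi)_y-\Theta'(\phi_y)\big)\Psi\big]=\mu\big[\Theta(\phi_y)\,\partial_y\Psi\big]
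\end{equation}
for local $\Psi$ that are smooth in $\phi_y>1$ and have, with their derivative, polynomial growth. The same holds under $\mu^s$, with $S=\{0\}$, if $y\neq0$. Set
\[
b_y=(1-\Theta(\phi_y))(A\phi)_y+\Theta'(\phi_y),
\]
which vanishes when $\phi_y\ge2$. By \eqref{eq:ibp}, $\mu^s((A\phi)_y\,|\,\cH)=\mu^s(b_y\,|\,\cH)$ for $y\ne0$.

\smallskip
\emph{Step 1.} We claim that, for summable $g$,
\begin{equation}\label{eq:b}
\mu\Big[\Big(\sum_yg_yb_y\Big)^2\Big]\le p^{1-o(1)}\|g\|_2^2 .
\end{equation}
We may take $g$ finitely supported. Let $\zeta_y=g_y\Theta(\phi_y)$, and let primes denote derivatives in $\phi_y$. Then $\sum g_yb_y=X-Y$, with $X=(Ag,\phi)$ and $Y=\sum_y(\zeta_y(A\phi)_y-\zeta_y')$. By \eqref{eq:GD}, $\mu(X^2)\le(g,Ag)$. By \eqref{eq:ibp}, $\mu(XY)=\mu[(\zeta,Ag)]$ and
\[
\mu(Y^2)=\mu\Big[(\zeta,A\zeta)+\sum_y\zeta_y\big(\zeta_y'(A\phi)_y-\zeta_y''\big)\Big]=\mu\Big[(\zeta,A\zeta)+\sum_y(\zeta_y')^2\Big].
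\]
Therefore
\[
\mu[(X-Y)^2]\le\mu\Big[(g-\zeta,A(g-\zeta))+\sum_y(\zeta'_y)^2\Big]\le C\|g\|_2^2\,\mu(\phi_0\le2).
\]

\emph{Step 2.} Let $\pi^s$ be the law of $(\gd_y)_{y\in U}$ under $\mu^s$, and let $s\in[0,2u]$. By \eqref{eq:der}, and then \eqref{eq:res} with $x=0$,
\[
4\big\|\partial_s\sqrt{\pi^s}\big\|_2^2=\Var_{\mu^s}\big(\mu^s((A\phi)_0\,|\,\cH)\big)\le C\mu^s\Big[\Big(\sum_yG_p(0,y)Y_y\Big)^2\Big],
\]
where $Y_y=\ind_{y\neq0}\,b_y+p(\phi_y-u)$. Take $B$ from Lemma~\ref{th:lip}, with $\gep<\theta-(\ga-1)$, and recall that $\nu(s)\sim\gamma(s)$.

For each of the finitely many $y\in B\cup\partial^+B$, we have $\mu^s(Y_y^2)\le p^{\ga-1-o(1)}$ by \eqref{eq:loc}, \eqref{eq:cond} and H\"older's inequality.

The sum $\Sigma$ over the other sites is $\cF_{B^\complement}$-measurable, and $\|\Sigma\|_{L^4(\mu)}\le C/p$. By Lemma~\ref{th:lip},
\[
\mu^s(\Sigma^2)=\nu(s)^{-1}\mu\big[\nu^B_{\{0\}}(s|\phi)\,\Sigma^2\big]\le2p^{-\gep}\mu(\Sigma^2)+p^{40}.
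\]
The coefficients $g_y$ in $\Sigma$ satisfy $0\le g_y\le G_p(0,y)$. So $\|g\|_2^2\le\cI$ and $(g,Gg)\le\cI/p$. By \eqref{eq:b} and \eqref{eq:GD}, $\mu(\Sigma^2)\le p^{1-o(1)}\cI\le p^{\theta-o(1)}$.

Altogether $\|\partial_s\sqrt{\pi^s}\|_2^2\le p^{\ga-1-o(1)}$. Integrating, the same bound holds for $\|\sqrt{\pi^s}-\sqrt{\pi^{s'}}\|_2^2$ when $s,s'\in[0,2u]$.

\smallskip
\emph{Step 3.} Let $\pi$ and $\pi^*$ be the laws of $(\gd_y)_{y\in U}$ under $\mu$ and under $\mu(\cdot\,|\,\gd_0=1)$. Both are mixtures of the $\pi^s$, with weight at most $2p$ outside $[0,2u]$. The squared Hellinger distance is jointly convex and at most $2$, so $\|\sqrt{\pi^*}-\sqrt\pi\|_2^2\le p^{\ga-1-o(1)}$. Since $R=\mu(\gd_0)\pi^*/\pi$,
\[
\mu\Big[\big(\sqrt R-\sqrt{\mu(\gd_0)}\big)^2\Big]=\mu(\gd_0)\,\big\|\sqrt{\pi^*}-\sqrt\pi\big\|_2^2\le p^{\ga-o(1)}.
\]
By \eqref{eq:contact} we may replace $\mu(\gd_0)$ by $r(h)$ on the left.
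\end{proof}

\section{The disordered case}\label{sec:dis}

In this section $\gb\in I_\bbP\setminus\{0\}$, so $\xi$ has mean $1$ and is not constant.

\subsection{Reduction to the homogeneous model}
Set
\[
j(x)=x\min(1,x),\qquad T(r)=\bbE[\xi\min(1,r\xi)],\qquad\text{so that }\ rT(r)=\bbE\,j(r\xi).
\]
The function $T$ is nondecreasing and concave, $T(0+)=0$, and $cr\le T(r)\le1$ on $(0,1]$.

\begin{lemma}\label{th:D}
For $r\in(0,1/2]$ there is a unique $t=t(r)$ such that $w=1-r+re^t\xi$ satisfies
\begin{equation}\label{eq:w}
\bbE[e^t\xi/w]=\bbE[1/w]=1 .
\end{equation}
Let $D(r)=rt(r)-\bbE\log w$. Then, on $(0,1/2]$,
\[
D'=t,\qquad t\asymp T,\qquad 0\le t'(r)\le CT(r)/r,\qquad D(r)\asymp rT(r).
\]
If $\Var(\xi)<\infty$, then $t(r)\sim r\Var(\xi)$ as $r\searrow0$.
\end{lemma}

\begin{proof}
The two equations are equivalent, since $(1-r)\bbE[1/w]+r\bbE[e^t\xi/w]=1$. The function $t\mapsto\bbE[e^t\xi/w]$ is increasing. It is at most $1$ at $t=0$, by Jensen's inequality. It is at least $\bbE[e^t\xi/(1+e^t\xi/2)]$, which tends to $2$. So $t(r)$ exists and stays in a bounded subset of $[0,\infty)$, and $w\asymp1+r\xi$.

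From $\bbE[(e^t\xi-1)/w]=0$ and $w=1+r(e^t\xi-1)$ we get
\[
e^t-1=r\,\bbE\frac{(e^t\xi-1)^2}{w},\qquad t'=\frac{\bbE[(e^t\xi-1)^2/w^2]}{\bbE[e^t\xi/w^2]} .
\]
The first expectation is at most $C\bbE[(1+\xi^2)/(1+r\xi)]$. It is at least $c\,\bbE[\xi^2/(1+r\xi);\xi\ge2]$, and also at least $c$ because $\xi$ is not constant. This gives $t\asymp T$, and then the bound on $t'$. Differentiating $D$ and using \eqref{eq:w} gives $D'=t$. As $D(0+)=0$ and $T$ is concave, $D\asymp rT$. The last claim follows by dominated convergence.
\end{proof}

The map $h'\mapsto h'+t(r(h'))$ is continuous and increasing, and it vanishes at $0+$. For small $h$ we can therefore define $h'\in(0,h)$ by
\[
h=h'+\tau,\qquad \tau=t(r),\qquad r=r(h').
\]
From now on $\mu$, $u$ and $p\sim p_{h'}$ refer to the homogeneous model with parameter $h'$, so that $r=p^{1+o(1)}$. Set
\[
J=\bbE\log(1-r+re^\tau\xi)=r\tau-D(r),\qquad\text{so that}\quad 0\le J\le CD(r)\le Cr .
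\]

\begin{proposition}\label{th:red}
We have
\begin{equation}\label{eq:red}
\tfo(\gb,h)=\tfo(0,h')+J\qquad\text{and}\qquad\tf(\gb,h)=\tf(0,h')+J-\cE,
\end{equation}
where
\[
0\le\cE\le\min\big(p^{\ga-o(1)},\ p^cD(r)\big).
\]
If $\gb$ is in the interior of $I_\bbP$, then also $\cE\le p^{\ga+c}$.
\end{proposition}

The proof occupies the next three subsections.

\subsection{Upper bound}
Let $w_x=1-r+re^\tau\xi_x$. By \eqref{eq:w}, $\bbE[e^{V_x}/w_x]=e^{h'\gd_x-K\rho_x}$. Let $Z$ be the partition function in \eqref{eq:def}. By Jensen's inequality,
\[
\bbE\log Z\le\log\bbE\Big[Z\prod_{x\in\gL_N}w_x^{-1}\Big]+|\gL_N|\,J ,
\]
and the expectation on the right is the homogeneous partition function with parameter $h'$. Hence $\cE\ge0$.

The same argument for one site gives $\tfo(\gb,h)\le\tfo(0,h')+J$. Equality holds because, by \eqref{eq:r}, $\bE^{u_{h'}}[e^{V_0}]=e^{\tfo(0,h')}w_0$.

\subsection{Lower bound}
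Enumerate $\gL_N$ as $x_1,\dots,x_n$, and write $\xi_k,\gd_k$ for $\xi_{x_k},\gd_{x_k}$. Set $\mu_0=\mu$ and, recursively,
\[
r_k=\mu_{k-1}(\gd_k),\qquad
\zeta_k=\begin{cases}e^{t(r_k)}\xi_k&\text{if }r_k\le1/2,\\1&\text{otherwise,}\end{cases}\qquad
\frac{\mathrm d\mu_k}{\mathrm d\mu_{k-1}}=\frac{\zeta_k^{\gd_k}}{1-r_k+r_k\zeta_k}.
\]
The probability $\mu_k$ depends on $\xi_1,\dots,\xi_k$. By \eqref{eq:w}, its average over $\xi_k$ is $\mu_{k-1}$. So $Q=\bbP(\mathrm d\go)\mu_n(\mathrm d\phi)$ has marginals exactly $\bbP$ and $\mu$, and under $Q$ the law of $\phi$ given $\xi_1,\dots,\xi_k$ is $\mu_k$.

Extend $D$ by setting $D(x)=\gl(\gb)x$ for $x>1/2$. We claim that
\begin{equation}\label{eq:cost}
Q\Big[\gd_k\log\xi_k-\log\frac{\mathrm d\mu_k}{\mathrm d\mu_{k-1}}\Big]=-\bbE D(r_k).
\end{equation}
Given $\xi_1,\dots,\xi_{k-1}$, the variable $\gd_k$ has mean $r_k$ and $\xi_k$ has its original law. If $r_k\le1/2$, the integrand is $-\gd_kt(r_k)+\log(1-r_k+r_k\zeta_k)$, whose conditional mean is $-D(r_k)$. If $r_k>1/2$, then $\gd_k$ and $\xi_k$ are conditionally independent, and $\bbE\log\xi=-\gl(\gb)$. This proves \eqref{eq:cost}.

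Let $X=\sum_k\gd_k(\tau+\log\xi_k)$ and $\mathcal R=\mu(e^X\,|\,\cF_{\gL_N^\complement})$. By Jensen's inequality,
\[
\mu_n\Big[X-\log\mathcal R-\log\frac{\mathrm d\mu_n}{\mathrm d\mu}\Big]\le\log\mu(e^X/\mathcal R)=0 .
\]
With \eqref{eq:cost}, this gives $Q[\log\mathcal R]\ge\sum_k\bbE[\tau r_k-D(r_k)]$. In the notation of the Appendix, $\mathcal R=\cZ_N^\phi(\gb,h)/\cZ_N^\phi(0,h')$. Since the marginals of $Q$ are $\bbP$ and $\mu$, Lemma~\ref{th:bc} and the Cauchy--Schwarz inequality give
\[
N^{-d}\,Q[\log\mathcal R]\to\tf(\gb,h)-\tf(0,h').
\]
Next, for $x\in(0,1)$,
\[
D(x)-D(r)-\tau(x-r)\le C\,T(x\vee r)\,(\sqrt x-\sqrt r)^2 .
\]
For $x\in[r/2,2r]$ this is Taylor's formula with the bound on $t'$. For $x<r/2$ the left-hand side is at most $\tau r$, and for $x>2r$ it is at most $D(x)\le CxT(x)$. We conclude that
\begin{equation}\label{eq:E}
\cE\le C\sup_{N,k}\bbE\big[T(r_k\vee r)(\sqrt{r_k}-\sqrt r)^2\big].
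\end{equation}

The density of $\mu_{k-1}$ with respect to $\mu$ depends on $\phi$ only through $\gd_1,\dots,\gd_{k-1}$. Hence $r_k=\mu_{k-1}(R_k)$, with $R_k=\mu(\gd_k\,|\,\gd_1,\dots,\gd_{k-1})$. The function $x\mapsto(\sqrt x-\sqrt r)^2$ is convex and $\bbE\mu_{k-1}=\mu$. So Proposition~\ref{th:hell} gives
\begin{equation}\label{eq:rk}
\bbE(\sqrt{r_k}-\sqrt r)^2\le\mu\big[(\sqrt{R_k}-\sqrt r)^2\big]\le p^{\ga-o(1)} .
\end{equation}
As $T\le1$, this proves $\cE\le p^{\ga-o(1)}$.

\subsection{Large values of $r_k$}
The two remaining bounds on $\cE$ need a tail estimate. Set $\ga_m=m/(1+(m-1)q)$, so that $\ga_1=1$, $\ga_2=\ga$, and $\ga_m$ increases with $m$.

\begin{lemma}\label{th:tail}
For every small $\gep>0$ there is $M$ such that, uniformly in $N$ and $k$,
\[
\bbE\big[r_kT(r_k);\,r_k>p^{1-4\gep}\big]\le Cp^5+C\sum_{m=2}^M\bbE\,j\big(p^{(1-3\gep)\ga_m}\xi_1\cdots\xi_m\big),
\]
where on the right $\xi_1,\dots,\xi_m$ are independent copies of $\xi$.
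\end{lemma}

\begin{proof}
Translate so that $x_k=0$. For $i=1,\dots,L$, call the box $B_i=\{-i,\dots,i\}^d$ \emph{good} if $\phi\ge(1-\gep)u$ on $\partial^+B_i$. Let $E$ be the event that no box is good. On $E$ there are sites $z_i\in\partial^+B_i$ with $\sum_i(\phi_{z_i}-u)\le-L\gep u$. Since $G(0,z)\le C/(1+|z|)$, we have $\sum_{i,i'}G(z_i,z_{i'})\le CL\log L$, with $C$ independent of $L$. By \eqref{eq:GD} and a union bound we can fix $L$ so that $\mu(E)\le p^5$.

The event that $B_i$ is the largest good box belongs to $\cF_{B_i^\complement}$. On this event, the law of $\phi_{B_i}$ under $\mu_{k-1}$ given $\cF_{B_i^\complement}$ is $\bP^\phi_{B_i}$ tilted by a weight. This weight equals $1$ when $\phi>1$ on $B_i$, so the normalization is at least $1/2$. The weight is always at most $C\prod_{y\in B_i\setminus\{0\}}(1+C\xi_y\gd_y)$.

For a set $S'\subset B_i$ of $m$ sites, $\sum_{y\in S'}\phi_y$ has mean at least $m(1-\gep)u$ and variance at most $\gs^2m(1+(m-1)q)$ under $\bP_{B_i}^\phi$. So $\bE^\phi_{B_i}[\prod_{y\in S'}\gd_y]\le p^{(1-3\gep)\ga_m}$. Expanding the product,
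\[
r_k\le\mu_{k-1}(E)+C\sum_{S\subset B_L\setminus\{0\}}p^{(1-3\gep)\ga_{|S|+1}}\prod_{y\in S}\xi_y .
\]
If $r_k>p^{1-4\gep}$, the term $S=\emptyset$ is less than $r_k/2$ and can be dropped at the price of a factor $2$. To conclude, write $r_kT(r_k)$ as the average of $j(r_k\xi')$ over an independent copy $\xi'$. Then use $j(x+y)\le4j(x)+4j(y)$, $j(x)\le x$ and $\bbE\mu_{k-1}(E)=\mu(E)$.
\end{proof}

By \eqref{eq:E}, \eqref{eq:rk} and Lemma~\ref{th:tail}, with $\eta_m=p^{(1-3\gep)\ga_m}$,
\begin{equation}\label{eq:E2}
\cE\le T(p^{1-4\gep})\,p^{\ga-o(1)}+Cp^5+C\sum_{m=2}^M\bbE\,j(\eta_m\xi_1\cdots\xi_m).
\end{equation}
If $\gb$ is in the interior of $I_\bbP$, then $\bbE\xi^{1+b}<\infty$ for some $b\in(0,1]$. Using $j(x)\le x^{1+b}$ and $T(x)\le Cx^b$, we get $\cE\le p^{\ga+c}$ for $\gep$ small.

In general, concavity of $T$ bounds the first term in \eqref{eq:E2} by $p^{\ga-1-4\gep-o(1)}\,rT(r)$. The second is at most $p\,rT(r)$. For the third, suppose that $\xi_1$ is the largest of $\xi_1,\dots,\xi_m$, and put $x=\eta_m\xi_1\cdots\xi_m$. If $r\xi_1\ge1$, we use $j(x)\le x$. If $r\xi_1<1$, we use $j(x)\le x^{1+1/m}\le x\,\eta_m^{1/m}\xi_1$. In both cases
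\[
j(x)\le\max\big(\eta_m/r,\ \eta_m^{1+1/m}/r^2\big)\,j(r\xi_1)\,\xi_2\cdots\xi_m .
\]
For $m\ge2$ we have $\ga_m\ge\ga>1$ and, because $q<1/2$,
\[
\ga_m\Big(1+\frac1m\Big)=\frac{m+1}{1+(m-1)q}\ge\frac3{1+q}>2 .
\]
So for $\gep$ small the maximum above is at most $p^c$, and $\bbE j(x)\le m\,p^c\,rT(r)$. Hence $\cE\le p^cD(r)$. This completes the proof of Proposition~\ref{th:red}.\qed

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:main}]
It remains to treat $\gb\ne0$. By \eqref{eq:red} and $0\le J\le Cr$ we have $\tfo(\gb,h)=p^{1+o(1)}$. By Propositions~\ref{th:hom} and~\ref{th:red},
\[
\tf(\gb,h)-\tfo(\gb,h)=\Pi_2(u_{h'},h')-\cE+O(p^{\ga+c}).
\]
With \eqref{eq:Pi2}, this gives \eqref{eq:main}.

If $\gb$ is in the interior of $I_\bbP$, then $\cE\le p^{\ga+c}$, $\tau\le p^c$ and $J\le p^{1+c}$. As $h'=p^{o(1)}$, we get $h\sim h'$ and $|u_h-u_{h'}|\le p^c$. So the equivalents of Lemma~\ref{th:one} at $h$ and at $h'$ agree, and \eqref{eq:equiv} and \eqref{eq:second} follow.
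\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Let $\Delta$ and $\Delta^\circ$ be the numerator and the denominator in \eqref{eq:gap}. By \eqref{eq:red},
\begin{equation}\label{eq:Do}
\Delta^\circ=\int_{h'}^h(r(s)-r)\dd s+D(r)\ge D(r),\qquad
\Delta^\circ\le\int_{h'}^hr(s)\dd s=\Delta^\circ+J\le C\Delta^\circ .
\end{equation}
By \eqref{eq:red}, \eqref{eq:contact} and Proposition~\ref{th:state}(3),
\[
|\Delta-\Delta^\circ|\le\int_{h'}^h\big|\partial_s\tf(0,s)-r(s)\big|\dd s+\cE\le Cp_h^c\,\Delta^\circ .
\]
This is \eqref{eq:gap}. If $\Var(\xi)<\infty$, then $\tau\sim r\Var(\xi)$ and, as in the previous proof, $r(h)\sim r$. So the first integral in \eqref{eq:Do} is $o(r^2)$, while $D(r)\sim r^2\Var(\xi)/2$. Now use \eqref{eq:r}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{th:cor}]
We may assume $\gb\ne0$. As $h$ varies, $x=1/r$ takes all large values. By Lemma~\ref{th:one}, $u_{h'}=\gs\sqrt{2\log x}+O(1)$, so $h'\asymp\ell(x)$. By Lemma~\ref{th:D}, $\tau\asymp T(1/x)$. Moreover
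\[
\bbE[\xi;\xi>x]\le T(1/x)=\frac1x\int_0^x\bbE[\xi;\xi>y]\dd y .
\]
The functions $\ell(x)/\sqrt{\log x}$ and $\ell(x)^{1-\gep}$ are slowly varying, hence equivalent to their Ces\`aro averages. So the conditions in (1) and (2) are equivalent, respectively, to $\tau=o(h'/\log(1/h'))$ and to $\tau\le(h')^{1-o(1)}$.

By \eqref{eq:main}, \eqref{eq:equiv} holds if and only if $\Delta^\circ=o(\tfo(0,h))$. By \eqref{eq:Do} this means $\tfo(0,h')\sim\tfo(0,h)$. By \eqref{eq:r} it means $(\log h')^2-(\log h)^2\to0$, that is $\tau=o(h'/\log(1/h'))$. This proves (1).

Finally $\log\tf(\gb,h)\sim\log p\sim-\frac{\gs^2}2(\log h')^2$. So \eqref{eq:GL} holds if and only if $\log h\sim\log h'$, that is $\tau\le(h')^{1-o(1)}$. This proves (2).
\end{proof}

\appendix

\section{Boundary conditions and the Gibbs state}

For boundary values $\hat\phi$ on $\partial^+\gL_N$, with $\ell^2$ norm $\|\hat\phi\|$, let
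\[
\cZ_N^{\hat\phi}(\gb,h)=\int_{\bbR^{\gL_N}}\exp\Big(-H_{\gL_N}+\sum_{x\in\gL_N}V_x\Big)\dd\phi .
\]
Then $N^{-d}\,\bbE\log\cZ_N^0(\gb,h)\to\tf(\gb,h)+\tf_*$, where the constant $\tf_*$ comes from the Gaussian normalization and depends only on $d$.

\begin{lemma}\label{th:bc}
For some $C=C(d,\gb,h)$,
\[
\big|\log\cZ_N^{\hat\phi}-\log\cZ_N^0\big|\le C\|\hat\phi\|\Big(N^d+\sum_{x\in\gL_N}|\go_x|+\|\hat\phi\|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Call $\mathcal N$ the quantity in parentheses, and consider either of the two boundary conditions. Restricting the integral to $[2,3]^{\gL_N}$ gives $\cZ_N\ge e^{-C\mathcal N}$. Keeping only the edges in one direction, we see that the same integral with $H/2$ in place of $H$ is at most $e^{C\mathcal N}$. By Jensen's inequality, the mean of $H$ in the corresponding Gibbs measure is at most $C\mathcal N$.

Each boundary site has one neighbor in $\gL_N$. So passing to the other boundary condition increases $H$ by at most $\sqrt{2H}\|\hat\phi\|+\|\hat\phi\|^2/2$. Apply Jensen's inequality once more, in both directions.
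\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:state}]
Take $N=k!$ with $k\to\infty$. On the torus $(\bbZ/N\bbZ)^d$ consider the probability $\mu_N$ with the Gaussian nearest neighbor interaction and single site measure
\[
W(t)\,e^{-\eta t}\,\ind_{|t|\le\log N}\dd t .
\]
Let $\bar\phi$ be the spatial average of the field and $u_N=\mu_N(\bar\phi)$. Since $\partial_\eta u_N=-N^d\Var(\bar\phi)$ and $|u_N|\le\log N$, we can fix $\eta=\eta_N\in[0,1/N]$ so that $\Var(\bar\phi)\le2N^{1-d}\log N$.

The measure $\mu_N$ satisfies the FKG inequality \cite{FKG}. Gaussian domination \cite{FSS} holds on an even torus for any compactly supported single site measure, and it states that
\begin{equation}\label{eq:FSS}
\mu_N\big(e^{(g,\phi-\bar\phi)}\big)\le e^{(g,G_Ng)/2}.
\end{equation}
Here $G_N$ is the inverse of $A$ on functions of mean zero, extended by $0$ on constants. For $d\ge3$, $G_N\to G$ pointwise.

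We check that $u_N$ is bounded. Let $Z_N^{\mathrm{per}}(h)$ be the partition function of $\mu_N$, with $\eta_N$ kept fixed as $h$ varies. Condition on the sites that have a zero coordinate. Lemma~\ref{th:bc} then gives
\[
\limsup_N N^{-d}\log Z^{\mathrm{per}}_N(0)\le\tf(0,0)+\tf_*=\tf_* .
\]
Next fix $n$, and restrict to $[0,1]$ the field at the sites that have a coordinate divisible by $n$. The torus splits into translates of $\gL_n$, in each of which the cutoff and $\eta_N$ are negligible as $N\to\infty$. Hence
\[
\liminf_N N^{-d}\log Z^{\mathrm{per}}_N(h)\ge n^{-d}\inf_{0\le\hat\phi\le1}\log\cZ_n^{\hat\phi}(0,h)-C/n .
\]
By Lemma~\ref{th:bc} the right-hand side tends to $\tf(0,h)+\tf_*$ as $n\to\infty$. By convexity in $h$, $\liminf\mu_N(\gd_0)\ge\tf(0,h)/h>0$. Since $\phi_0-u_N$ has bounded variance by \eqref{eq:FSS}, $u_N$ is bounded.

Along a subsequence, $u_N\to u$ and $\mu_N$ converges locally to a translation invariant probability $\mu$. The finite volume kernels converge locally uniformly and are continuous in the boundary values, so $\mu$ is a Gibbs state. Property (1) passes to the limit. So does \eqref{eq:FSS}, by Fatou's lemma, because $\bar\phi\to u$ in probability. This gives (2), which implies $\mu(\phi_0)=u$.

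For (3), compare two sets of parameters by Jensen's inequality in $\gL_N$, with boundary values sampled from $\mu$. Lemma~\ref{th:bc} then gives
\[
\tf_{K'}(0,h'')-\tf_K(0,h)\ge(h''-h)\,\mu(\gd_0)+(K-K')\,\mu(\rho_0)
\]
for all $h''$ and $K'\in(0,K]$. If $K=\infty$ we take $K'=\infty$ and omit the last term. The choice $K'=K$ proves (3).

For (4), take $h''=\sqrt h$ and $K'=K/2$. By \eqref{eq:GL} the left-hand side is at most $o(\sqrt h)$, so $\mu(\phi_0\le1)\to0$ as $h\searrow0$. Suppose that $u$ stayed bounded above along a sequence. By \eqref{eq:GD}, with probability at least $1/2$ the average of the field over the neighbors of $0$ would be at most $C$. The conditional law of $\phi_0$ is stochastically increasing in this average, so $\mu(\phi_0\le1)\ge c$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDZ} E.~Bolthausen, J.-D.~Deuschel and O.~Zeitouni, \emph{Absence of a wetting transition for a pinned harmonic crystal in dimensions three and larger}, J. Math. Phys. {\bf 41} (2000), 1211--1223.

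\bibitem{CG} F.~Caravenna and G.~Giacomin, \emph{On constrained annealed bounds for pinning and wetting models}, Electron. Commun. Probab. {\bf 10} (2005), 179--189.

\bibitem{CE} Y.~Chen and R.~Eldan, \emph{Localization schemes: a framework for proving mixing bounds for Markov chains}, arXiv:2203.04163.

\bibitem{Choi} S.~Choi, \emph{Wetting transition of the two-dimensional Solid-on-Solid model with quenched disorder}, arXiv:2610.01157.

\bibitem{CM1} L.~Coquille and P.~Mi\l o\'s, \emph{A note on the discrete Gaussian free field with disordered pinning on $\bbZ^d$, $d\ge2$}, Stoch. Proc. Appl. {\bf 123} (2013), 3542--3559.

\bibitem{CM2} L.~Coquille and P.~Mi\l o\'s, \emph{Note on Bolthausen-Deuschel-Zeitouni's paper on the absence of a wetting transition for a pinned harmonic crystal in dimensions three and larger}, arXiv:1703.01479.

\bibitem{FKG} C.~M.~Fortuin, P.~W.~Kasteleyn and J.~Ginibre, \emph{Correlation inequalities on some partially ordered sets}, Commun. Math. Phys. {\bf 22} (1971), 89--103.

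\bibitem{FSS} J.~Fr\"ohlich, B.~Simon and T.~Spencer, \emph{Infrared bounds, phase transitions and continuous symmetry breaking}, Commun. Math. Phys. {\bf 50} (1976), 79--95.

\bibitem{GL} G.~Giacomin and H.~Lacoin, \emph{Disorder and wetting transition: the pinned harmonic crystal in dimension three or larger}, Ann. Appl. Probab. {\bf 28} (2018), 577--606.

\bibitem{GL1} G.~Giacomin and H.~Lacoin, \emph{Pinning and disorder relevance for the lattice Gaussian free field}, J. Eur. Math. Soc. {\bf 20} (2018), 199--257.

\bibitem{GL3} G.~Giacomin and H.~Lacoin, \emph{The disordered lattice free field pinning model approaching criticality}, arXiv:1912.10538.

\bibitem{GT} G.~Giacomin and F.~L.~Toninelli, \emph{On the irrelevant disorder regime of pinning models}, Ann. Probab. {\bf 37} (2009), 1841--1875.

\bibitem{Har} A.~B.~Harris, \emph{Effect of random defects on the critical behaviour of Ising models}, J. Phys. C {\bf 7} (1974), 1671--1692.

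\bibitem{Lac} H.~Lacoin, \emph{Wetting and layering for Solid-on-Solid I: identification of the wetting point and critical behavior}, arXiv:1703.06162.

\bibitem{Mor} T.~Morita, \emph{Statistical mechanics of quenched solid solutions with application to magnetically dilute alloys}, J. Math. Phys. {\bf 5} (1964), 1401--1405.

\bibitem{New} C.~M.~Newman, \emph{Normal fluctuations and the FKG inequalities}, Commun. Math. Phys. {\bf 74} (1980), 119--128.

\bibitem{Vel} Y.~Velenik, \emph{Wetting of gradient fields: pathwise estimates}, arXiv:0706.1632.

\bibitem{Wat} G.~N.~Watson, \emph{Three triple integrals}, Quart. J. Math. {\bf 10} (1939), 266--276.

\end{thebibliography}
\end{document}
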